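\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Complete families of bundles on the plane]{Complete subvarieties of the moduli spaces of rank $2$ bundles on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli spaces of stable rank $2$ vector bundles on $\PP^2$ are known to contain complete curves. We show that they also contain complete subvarieties of higher dimension. Over any algebraically closed field, we construct complete surfaces for infinitely many Chern classes, starting with $(c_1,c_2)=(-1,6)$. In positive characteristic, we construct complete subvarieties whose dimension grows logarithmically with $c_2$, for a positive proportion of all Chern classes. Both results come from complete families of Artinian complete intersections, and have analogues on every polarized surface.
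\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Complete families of vector bundles}

The base field $\kk$ is algebraically closed, varieties are integral, points are closed, and stable means slope-stable.

A family of stable vector bundles on a surface usually degenerates to sheaves that are not locally free. We are concerned with the size of the complete families in which this does not happen.

The discriminant $D=4c_2-c_1^2$ of a rank $2$ bundle on $\PP^2$ is congruent to $0$ or $3$ modulo $4$, and determines the Chern classes up to twist. For such an integer $D>0$, let $M(D)$ be the moduli space of stable rank $2$ vector bundles on $\PP^2$ with discriminant $D$ and $c_1\in\{0,-1\}$ (see \cite{Maruyama}). It is quasi-projective, and has dimension $D-3$ when it is not empty. Let $\delta(D)$ be the largest dimension of a complete subvariety of $M(D)$.

The study of these subvarieties goes back to Hirschowitz and Hulek \cite{HH}, who constructed complete curves. In the other direction, O'Grady \cite{OG} bounded the dimension of complete families of bundles on any complex surface. For the plane, his theorem gives $\delta(D)\leq\frac{23}{24}D+O(\sqrt{D})$. To our knowledge, the following two questions have remained open.

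\begin{quest}\label{q1}
Does some $M(D)$ contain a complete surface?
\end{quest}

\begin{quest}\label{q2}
Is $\delta(D)$ unbounded?
\end{quest}

For the moduli spaces of smooth curves, both questions are answered by Kodaira's iterated branched covers, which give a lower bound logarithmic in the genus (see \cite{HM}). For bundles on the plane, the usual sources of complete families stop short. Over $\mathbb{C}$ and for $D$ large, the boundary of the Donaldson--Uhlenbeck compactification \cite{Li} has codimension $2$, so that general linear sections produce complete curves but no complete surfaces. On a surface such as $\PP^1\times\PP^1$, the extensions of one line bundle by another form large projective spaces, but on $\PP^2$ they all split.

\subsection{Main theorems}

Section \ref{secgraded} answers Question \ref{q1} in every characteristic.

\begin{thm}[Complete surfaces]\label{th1}
Let $d\geq 3$. There is a finite morphism from the del Pezzo surface of degree $6$ to $M(3d^2-4)$. In particular, $\delta(3d^2-4)\geq 2$.
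\end{thm}

The first three cases are $(c_1,c_2)=(-1,6)$, $(0,11)$ and $(-1,18)$. The bundles are the syzygy bundles of three forms of degrees $d-1$, $d$ and $d+1$. To find them, we exhibit a graded Artinian ideal all of whose degenerations under the diagonal torus are complete intersections.

\vspace{1em}

Sections \ref{secgroups} and \ref{secserre} answer Question \ref{q2} in every positive characteristic.

\begin{thm}[Complete subvarieties of large dimension]\label{th2}
Suppose that $\kk$ has characteristic $p>0$, and let $m\geq 1$.
\begin{enumerate}
\item[(i)] If $c_1=-1$ and $c_2=Np^m$ with $N\geq 3$, then $\delta(4c_2-1)\geq m$.
\item[(ii)] If $-D$ is a square modulo $4p^m$ and $D\geq 15p^{3m}$, then $\delta(D)\geq m$.
\item[(iii)] If $-D$ is a square in $\mathbb{Z}_p$ and $D\geq 15p^3$, then
$\delta(D)\geq\lfloor\frac13\log_p(D/15)\rfloor$.
\end{enumerate}
\end{thm}

The hypothesis of (iii) holds for a positive proportion of all discriminants. Here the complete intersections are the infinitesimal subgroup schemes of order $p^m$ of $\mathbb{G}_a^2$. They move in a complete family of dimension $m$, and translations trivialize their dualizing sheaves uniformly over this family. Such a trivialization is what Serre's construction requires to produce a locally free sheaf at every point of the base.

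\vspace{1em}

Neither construction is confined to the plane. For a smooth projective surface $S$ with an ample line bundle $H$, let $M_H(L,c_2)$ be the moduli space of $H$-stable rank $2$ vector bundles with determinant $L$ and second Chern class $c_2$.

\begin{thm}[Other surfaces]\label{th3}
Let $(S,H)$ be a smooth polarized surface.
\begin{enumerate}
\item[(i)] In characteristic $0$, there are moduli spaces $M_H(L,c_2)$ with $4c_2-L^2$ arbitrarily large that contain complete surfaces.
\item[(ii)] In characteristic $p>0$, fix $L$ and $m\geq1$. Then $M_H(L,c_2)$ contains a complete subvariety of dimension $m$ for all large $c_2$ in some residue class modulo $p^m$.
\end{enumerate}
\end{thm}

\subsection{The remaining cases}

We do not settle Question \ref{q2} in characteristic $0$, where we do not know whether some $M(D)$ contains a complete threefold. Remark \ref{char0} shows how the family behind Theorem \ref{th2} breaks down there. Proposition \ref{transfer} is valid in all characteristics, and would give a positive answer from large enough complete families of punctual subschemes of $\Af^2$, oriented in the sense of Definition \ref{deforiented}. In no characteristic do we determine the order of growth of $\delta(D)$.

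\subsection{Related works}

The closest earlier result on complete intersections is due to Benoist \cite{Benoist}. He proved that the graded Artinian complete intersections in two variables, of any two distinct degrees, move in complete curves, and wrote one down for consecutive degrees. That curve is the case $n=2$ of Proposition \ref{permuto}. Our ideals are generated by consecutive complete symmetric polynomials, which are known to form a regular sequence (see \cite{CKW}).

Obtaining a complete family by moving an infinitesimal subgroup is the idea of Moret-Bailly's pencils of abelian surfaces \cite{MB}. The triviality of the dualizing sheaf of a finite group scheme is a form of the theorem of Larson and Sweedler \cite{LS} on finite-dimensional Hopf algebras. The bundles of Theorem \ref{th2} (i) are of the type introduced by Hulsbergen (see \cite{Barth}).

Anghel \cite{Anghel} constructs large complete families of stable torsion-free sheaves on surfaces, whose general member is locally free. In the present paper, every member is required to be locally free.

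\section{Graded complete intersections}\label{secgraded}

In this section, the characteristic is arbitrary until Proposition \ref{pullback}. Fix $n\geq 2$ and $m\geq 1$, and set $R=\kk[x_1,\dots,x_n]$.

\subsection{A complete family of ideals}

Let $h_j$ be the complete symmetric polynomial of degree $j$, the sum of all monomials of degree $j$ in its arguments. For a non-empty subset $A\subset\{1,\dots,n\}$, write $h_j(A)$ for this polynomial in the variables $(x_a)_{a\in A}$. Consider the ideal
$$I=\big(h_m(x_1,\dots,x_n),\dots,h_{m+n-1}(x_1,\dots,x_n)\big)\subset R.$$
It has a triangular system of generators for each ordering of the variables.

\begin{lem}\label{triangular}
Let $\sigma\in\mathfrak{S}_n$ and $A_i=\{\sigma(i),\dots,\sigma(n)\}$. Then $I$ is generated by the $h_{m+i-1}(A_i)$ for $1\leq i\leq n$.
\end{lem}

\begin{proof}
Let $J_i$ be generated by the $h_j(A_i)$ for $m+i-1\leq j\leq m+n-1$, so that $J_1=I$. For $i<n$, sorting the monomials according to whether $x_{\sigma(i)}$ divides them gives
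$$h_j(A_i)=h_j(A_{i+1})+x_{\sigma(i)}h_{j-1}(A_i).$$
Hence $J_i=(h_{m+i-1}(A_i))+J_{i+1}$. Apply this for $i=1,\dots,n-1$.
\end{proof}

Let $T=\mathbb{G}_m^n/\mathbb{G}_m$. For $t\in T$, let $I_t$ be the ideal obtained from $I$ by substituting $t_ax_a$ for $x_a$. Let $X_n$ be the permutohedral variety: the smooth projective toric compactification of $T$ whose fan consists of the Weyl chambers of type $A_{n-1}$. It is covered by the affine spaces
$$U_\sigma=\Spec\kk[u_1,\dots,u_{n-1}],\qquad u_i=t_{\sigma(i+1)}/t_{\sigma(i)},$$
for $\sigma\in\mathfrak{S}_n$. The surface $X_3$ is the del Pezzo surface of degree $6$. Over $U_\sigma$, define for $1\leq i\leq n$:
\begin{equation}\label{generators}
f_i^\sigma=h_{m+i-1}\big(x_{\sigma(i)},\ u_ix_{\sigma(i+1)},\ \dots,\ u_i\cdots u_{n-1}x_{\sigma(n)}\big).
\end{equation}

\begin{prop}\label{permuto}
\hspace{1em}
\begin{enumerate}
\item[(i)] The ideals $(f_1^\sigma,\dots,f_n^\sigma)$ glue to a sheaf of graded ideals of $\OO_{X_n}\otimes R$ with locally free quotient.
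\item[(ii)] Its fiber $I_v$ at any $v\in X_n$ is generated by a regular sequence of degrees $m,m+1,\dots,m+n-1$.
\item[(iii)] The map $v\mapsto I_v$ is injective on each $U_\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
The polynomial $f_i^\sigma$ only involves $x_{\sigma(i)},\dots,x_{\sigma(n)}$, and is monic of degree $m+i-1$ in $x_{\sigma(i)}$. Adjoining the variables in the order $x_{\sigma(n)},\dots,x_{\sigma(1)}$, we see that the quotient of $\OO_{U_\sigma}\otimes R$ by $(f_1^\sigma,\dots,f_n^\sigma)$ is free. A basis is the set $\mathcal{B}_\sigma$ of monomials in which $x_{\sigma(i)}$ has exponent less than $m+i-1$ for all $i$. In particular, at each point of $U_\sigma$, the $n$ forms $f_i^\sigma$ have an Artinian quotient, hence form a regular sequence.

Over $T$, multiplying $f_i^\sigma$ by the unit $t_{\sigma(i)}^{m+i-1}$ gives $h_{m+i-1}((t_ax_a)_{a\in A_i})$. By Lemma \ref{triangular}, the $f_i^\sigma$ therefore generate over $T$ the family $(I_t)$, which does not depend on $\sigma$. Two subsheaves with torsion-free quotients that agree on a dense open set are equal. Thus the ideals agree on every $U_\sigma\cap U_\tau$. This proves (i) and (ii).

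The monomials of $f_i^\sigma$ other than $x_{\sigma(i)}^{m+i-1}$ all belong to $\mathcal{B}_\sigma$: if $j>i$, their exponent in $x_{\sigma(j)}$ is at most $m+i-1<m+j-1$. Consequently, for $v\in U_\sigma$, the polynomial $f_i^\sigma$ at $v$ is recovered from $I_v$ by expanding $x_{\sigma(i)}^{m+i-1}$ in the basis $\mathcal{B}_\sigma$ of $R/I_v$. For $i<n$, its coefficient of $x_{\sigma(i)}^{m+i-2}x_{\sigma(i+1)}$ is $u_i(v)$. This proves (iii).
\end{proof}

\subsection{Syzygy bundles}

We now take $n=3$ and $m=d-1$.

\begin{thm}[Theorem \ref{th1}]
For $d\geq 3$, there is a finite morphism $X_3\to M(3d^2-4)$.
\end{thm}

\begin{proof}
The forms \eqref{generators} have no common zero on $U_\sigma\times\PP^2$. They define a rank $2$ vector bundle $\mathcal{E}^\sigma$ by the exact sequence
\begin{equation}\label{syz}
0\to\mathcal{E}^\sigma\to\OO(1-d)\oplus\OO(-d)\oplus\OO(-1-d)\to\OO\to 0.
\end{equation}
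Let $E_v$ be its restriction to $\{v\}\times\PP^2$. Two minimal systems of homogeneous generators of $I_v$ differ by an automorphism of $R(1-d)\oplus R(-d)\oplus R(-1-d)$. Hence the isomorphism class of $E_v$ depends only on $I_v$, and not on the chart containing $v$. From \eqref{syz}, we get $c_1(E_v)=-3d$ and $c_2(E_v)=3d^2-1$, so that the discriminant is $3d^2-4$.

Let us check that $E_v$ is stable. Otherwise there is a non-zero map $\OO(-j)\to E_v$ with $j\leq 3d/2$, which is a non-zero syzygy of degree $j$ between the three generators of $I_v$. Since they form a regular sequence, their syzygies are generated by the Koszul relations, of degrees $2d-1$, $2d$ and $2d+1$. But $2d-1>3d/2$ because $d\geq 3$.

After a twist, $\mathcal{E}^\sigma$ thus induces a morphism $U_\sigma\to M(3d^2-4)$. These morphisms agree at all points of the overlaps. As $X_3$ is reduced and the moduli space is separated, they glue to a morphism $X_3\to M(3d^2-4)$.

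Finally, line bundles on $\PP^2$ have no $H^1$, so that \eqref{syz} gives an isomorphism of $R$-modules $\bigoplus_jH^1(\PP^2,E_v(j))\simeq R/I_v$. The bundle $E_v$ therefore determines $I_v$, the annihilator of this module. By Proposition \ref{permuto} (iii), our morphism has finite fibers. It is finite because $X_3$ is projective.
\end{proof}

\subsection{Pulling back to other surfaces}

\begin{prop}\label{pullback}
Suppose that $\kk$ has characteristic $0$. Let $f:S\to\PP^2$ be a finite morphism from a smooth projective surface, and let $E$, $E'$ be stable bundles on $\PP^2$ of the same slope. Then $f^*E$ is stable for $f^*\OO(1)$, and $f^*E\simeq f^*E'$ only if $E\simeq E'$.
\end{prop}

\begin{proof}
The trace gives a splitting $f_*\OO_S=\OO\oplus W$ with $W$ locally free. For a general line $\ell$, the curve $f^{-1}(\ell)$ is integral by Bertini's theorem, so that $H^0(\ell,W|_\ell)=0$. Thus $W|_\ell$ is a sum of line bundles of negative degrees. Restricting to a general line, we deduce that every non-zero subsheaf of $W$ has negative degree.

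In characteristic $0$, tensor products preserve semistability, and finite pull-backs preserve polystability (\cite{HL}, Sections 3.1 and 3.2). The bundle $E'\otimes E^\vee$ is then semistable of degree $0$, and has no non-zero map to $W$. Hence
$$\Hom(f^*E',f^*E)=\Hom(E',E\otimes f_*\OO_S)=\Hom(E',E).$$
Taking $E'=E$ shows that the polystable bundle $f^*E$ is simple, hence stable. If $f^*E\simeq f^*E'$, there is a non-zero map $E'\to E$, which is an isomorphism by stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3} (i)]
Three general sections of a very ample power of $H$ define a finite morphism $f:S\to\PP^2$. By Proposition \ref{pullback}, the pull-backs of the families $\mathcal{E}^\sigma$ are families of $H$-stable bundles. They define as before a morphism from $X_3$ to a moduli space $M_H(L,c_2)$, and its fibers are finite by the same proposition. Here $4c_2-L^2=(3d^2-4)\deg(f)$.
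\end{proof}

\section{Infinitesimal subgroups}\label{secgroups}

Let $x,y$ be coordinates on $\Af^2$. A subscheme of length $z$ supported at the origin is contained in $\Spec(B_z)$, where $B_z=\kk[x,y]/(x,y)^z$.

\begin{defn}\label{deforiented}
An \emph{oriented family} of degree $z$ over a variety $V$ consists of:
\begin{enumerate}
\item[(i)] a closed subscheme $Z\subset V\times\Spec(B_z)$ such that the projection $\pi:Z\to V$ is flat of degree $z$;
\item[(ii)] a line bundle $Q$ on $V$ and an $\OO_V$-linear map $\varphi:\pi_*\OO_Z\to Q$ such that, for every $v\in V$, the kernel of $\varphi_v$ contains no non-zero ideal of $\OO_{Z_v}$.
\end{enumerate}
\end{defn}

Condition (ii) says that the bilinear form $\varphi_v(ab)$ is perfect, or equivalently that $\varphi_v$ generates the $\OO_{Z_v}$-module $\Hom_\kk(\OO_{Z_v},\kk)$. The fibers $Z_v$ are then Gorenstein of codimension $2$, hence complete intersections. The aim of this section is the following statement.

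\begin{prop}\label{groups}
Suppose that $\kk$ has characteristic $p>0$, and let $m\geq 1$. There is an oriented family of degree $p^m$, with pairwise distinct fibers, over a rational projective variety of dimension $m$.
\end{prop}

The orientation will be provided by a standard lemma, whose proof we recall.

\begin{lem}\label{hopf}
Let $\pi:Z\to V$ be a finite flat commutative group scheme over a variety. There exist $Q$ and $\varphi$ as in Definition \ref{deforiented} (ii).
\end{lem}

\begin{proof}
Let $\omega$ be the coherent sheaf on $Z$ with $\pi_*\omega=\mathcal{H}om(\pi_*\OO_Z,\OO_V)$. Its formation commutes with base change. The first projection $Z\times_VZ\to Z$ is a base change of $\pi$ in two ways: the map to the source of $\pi$ may be taken to be either the second projection $q$ or the sum $s$. Hence $q^*\omega\simeq s^*\omega$. Pulling back by $g\mapsto(g,0)$ gives an isomorphism $\pi^*M\simeq\omega$, where $M$ is the restriction of $\omega$ to the zero section.

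Over $v\in V$, this reads $M|_v\otimes_\kk\OO_{Z_v}\simeq\Hom_\kk(\OO_{Z_v},\kk)$. Comparing dimensions shows that all fibers of $M$ have dimension $1$. Since $V$ is reduced, $M$ is a line bundle. The induced map $M\to\pi_*\omega$ is the same as a map $\varphi:\pi_*\OO_Z\to M^{-1}$, and $\varphi_v$ generates $\Hom_\kk(\OO_{Z_v},\kk)$ for every $v$. Take $Q=M^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{groups}]
Set $z=p^m$. For $a=(a_0,\dots,a_{m-1})\in\Af^m$, consider the subscheme of $\Af^2$ with equations
\begin{equation}\label{additive}
x^{p^m}=0,\qquad y=a_0x+a_1x^p+\dots+a_{m-1}x^{p^{m-1}}.
\end{equation}
These equations are additive, so that we get a flat family of subgroup schemes of $\mathbb{G}_a^2$ of order $z$, contained in $\Spec(B_z)$.

The open subset of $\Hilb^z(\Af^2)$ where $1,x,\dots,x^{z-1}$ is a basis of functions is an affine space, whose coordinates are the coefficients of $x^z$ and of $y$ in this basis. The family \eqref{additive} identifies $\Af^m$ with a linear subspace of it. Let $V$ be the closure of $\Af^m$, with its reduced structure, in the projective scheme $\Hilb^z(\Spec(B_z))$. It is a rational projective variety of dimension $m$. The universal subscheme $Z\subset V\times\Spec(B_z)$ is flat of degree $z$ and has pairwise distinct fibers.

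By Lemma \ref{hopf}, it remains to see that $Z$ is a subgroup scheme of $V\times\mathbb{G}_a^2$. It contains the zero section, because it does so over $\Af^m$ and $V$ is integral. Consider the subtraction map $Z\times_VZ\to V\times\mathbb{G}_a^2$. A local equation of $Z$ pulls back to a function on $Z\times_VZ$ that vanishes over $\Af^m$. Since $Z\times_VZ$ is flat over the integral scheme $V$, this function is zero. Hence subtraction factors through $Z$, as required.
\end{proof}

\begin{rem}\label{char0}
The same equations do not give an oriented family in other characteristics. Consider $(x^4,\ y-ax-a^3x^2)$, a subfamily of \eqref{additive} for $p=m=2$. For $a\neq0$, inverting the series shows that this ideal is generated by $y^4$ and
$$x-a^{-1}y+y^2-2ay^3.$$
In characteristic $2$, its limit when $a\to\infty$ is the complete intersection $(x+y^2,y^4)$. In any other characteristic the limit is $(x^2,xy,y^3)$, which is not Gorenstein.
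\end{rem}

\section{From punctual subschemes to vector bundles}\label{secserre}

In this section, $(S,H)$ is a smooth polarized surface with canonical bundle $K$, and $L$ is a line bundle on $S$ such that $H^1(S,L^{-1})=0$. We use the same notation for a line bundle on $S$ and its pull-backs. The characteristic is arbitrary until the last subsection.

\subsection{Serre's construction in families}

The next lemma is a relative form of the usual construction (see \cite{HL}, Section 5.1).

\begin{lem}\label{serre}
Let $V$ be a variety, $Y\subset V\times S$ a closed subscheme such that $\pi:Y\to V$ is finite and flat, and $Q$ a line bundle on $V$. Let $\Phi:\pi_*(\OO_Y\otimes L\otimes K)\to Q$ be $\OO_V$-linear. Assume that, for every $v\in V$:
\begin{enumerate}
\item[(i)] $\Phi_v$ vanishes on the image of $H^0(S,L\otimes K)$;
\item[(ii)] $\Phi_v$ vanishes on no non-zero $\OO_S$-submodule of $\OO_{Y_v}\otimes L\otimes K$.
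\end{enumerate}
Then each $\Phi_v$ determines, up to isomorphism, a vector bundle $E_v$ that is an extension
\begin{equation}\label{extension}
0\to\OO_S\to E_v\to\II_{Y_v}\otimes L\to0,
\end{equation}
and Zariski-locally on $V$, the $E_v$ are the fibers of a vector bundle on $V\times S$.
\end{lem}

\begin{proof}
Let $U=\Spec(A)$ be an affine open subset of $V$ with a trivialization of $Q$. As $H^1(S,L^{-1})=0$, there is an exact sequence of $\Ext$ groups on $U\times S$:
$$0\to\Ext^1(\II_Y\otimes L,\OO)\to\Ext^2(\OO_Y\otimes L,\OO)\to\Ext^2(L,\OO).$$
The cohomology groups of $L\otimes K$ and of $\OO_Y\otimes L\otimes K$ on $U\times S$ are projective $A$-modules. Duality for the smooth projective morphism $U\times S\to U$ (see \cite{RD}) therefore identifies the last arrow, compatibly with base change, with the restriction map
$$\Hom_A\big(H^0(\OO_Y\otimes L\otimes K),A\big)\to\Hom_A\big(A\otimes H^0(S,L\otimes K),A\big).$$
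By (i), and since $A$ is reduced, $\Phi$ lies in its kernel. It defines an extension $\mathcal{E}$ of $\II_Y\otimes L$ by $\OO$. Since $\II_Y$ is flat over $U$, so is $\mathcal{E}$, and its fiber at $v$ is the extension \eqref{extension} of class $\Phi_v$. Changing the trivialization of $Q$ multiplies this class by a non-zero scalar, which does not affect the isomorphism class of $E_v$.

The sheaf $E_v$ is torsion-free on a smooth surface, so it is locally free if and only if $\mathcal{E}xt^1(E_v,\OO_S)=0$. By \eqref{extension}, this holds if and only if the class of the extension generates the finite length sheaf
$$\mathcal{E}xt^1(\II_{Y_v}\otimes L,\OO_S)\simeq\mathcal{E}xt^2(\OO_{Y_v}\otimes L,\OO_S)\simeq\Hom_\kk(\OO_{Y_v}\otimes L\otimes K,\kk).$$
The orthogonal of the submodule generated by $\Phi_v$ is the largest submodule on which $\Phi_v$ vanishes, and it is zero by (ii). Thus every $E_v$ is locally free. So is $\mathcal{E}$, by flatness.
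\end{proof}

\subsection{Placing an oriented family at many points}

We will take for $Y$ a disjoint union of copies of one oriented family. The Cayley--Bacharach condition (i) has to hold for all $v$ at once, and we obtain it from a linear relation that does not involve $v$.

\begin{prop}\label{transfer}
Let $(Z,Q,\varphi)$ be an oriented family of degree $z$ over a variety $V$, with pairwise distinct fibers. Suppose that $L\cdot H>0$. Then, for all large $N$, there is an injective morphism $V\to M_H(L,Nz)$.

If $S=\PP^2$ and $L=\OO(k)$ with $k\geq 1$, it suffices that $N\geq(k+1)(k+2)/2$.
\end{prop}

\begin{proof}
We first choose the points. Let $S^\circ\subset S$ be a dense open subset with an \'etale map $g:S^\circ\to\Af^2$ and a trivialization of $L\otimes K$. For $P\in S^\circ$, the coordinates $g-g(P)$ identify the infinitesimal neighbourhood of order $z-1$ of $P$ with $\Spec(B_z)$. Restricting sections to this neighbourhood gives a linear map
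$$e(P):H^0(S,L\otimes K)\to B_z,$$
and $e$ is a morphism from $S^\circ$ to the finite-dimensional space $\Hom_\kk(H^0(S,L\otimes K),B_z)$. Let $w$ be the dimension of the linear span of its image.

Suppose that $N>w$, and let $P_1,\dots,P_N$ be general points of $S^\circ$. Any $w$ of the $e(P_i)$ form a basis of this span, so that each $e(P_i)$ is a linear combination of the others. Since $\kk$ is infinite, there is a relation
\begin{equation}\label{relation}
\lambda_1e(P_1)+\dots+\lambda_Ne(P_N)=0
\end{equation}
in which no $\lambda_i$ vanishes. Moreover, the effective divisors of $H$-degree at most $L\cdot H$ form a bounded family. If $N$ is large enough, we may therefore assume:
\begin{equation}\label{nocurve}
\textrm{no effective divisor of $H$-degree $\leq L\cdot H$ contains all the $P_i$.}
\end{equation}

When $S=\PP^2$ and $L=\OO(k)$, take $S^\circ=\Af^2$, with $g$ the identity and with the standard trivialization. The sections of $L\otimes K$ are the polynomials $f$ of degree $\leq k-3$, and $e(P)$ sends $f$ to $f(P+(x,y))$. The matrix entries of $e(P)$ are polynomials of degree $\leq k-3$ in $P$, so that $w\leq h^0(\PP^2,\OO(k-3))$. Thus \eqref{relation} and \eqref{nocurve} can both be achieved once $N\geq h^0(\PP^2,\OO(k))=(k+1)(k+2)/2$.

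Now let $Y\subset V\times S$ be the disjoint union of $N$ copies of $Z$, embedded at the points $P_i$ through the above identifications. Then $\pi_*(\OO_Y\otimes L\otimes K)=(\pi_*\OO_Z)^{\oplus N}$, and we set
$$\Phi(s_1,\dots,s_N)=\varphi(\lambda_1s_1+\dots+\lambda_Ns_N).$$
If $f\in H^0(S,L\otimes K)$, then $\Phi_v(f)$ is the value of $\varphi_v$ on the image in $\OO_{Z_v}$ of $\sum_i\lambda_ie(P_i)(f)$, which is zero by \eqref{relation}. As the $P_i$ are distinct, an $\OO_S$-submodule of $\OO_{Y_v}\otimes L\otimes K$ is a direct sum of $N$ ideals of $\OO_{Z_v}$. If $\Phi_v$ vanishes on it, then $\varphi_v$ vanishes on each of these ideals because the $\lambda_i$ are non-zero, and they are all zero. Lemma \ref{serre} applies, and gives vector bundles $E_v$ with determinant $L$ and second Chern class $Nz$.

Let us show that every $E_v$ is stable. Suppose that $F\to E_v$ is a non-zero map from a line bundle with $F\cdot H\geq L\cdot H/2$. Since $F\cdot H>0$, it does not factor through $\OO_S$. By \eqref{extension}, we get a non-zero section of $\II_{Y_v}\otimes L\otimes F^{-1}$, whose divisor contradicts \eqref{nocurve}. The local families of Lemma \ref{serre} thus induce morphisms to $M_H(L,Nz)$. They agree pointwise on the overlaps, hence glue to a morphism $V\to M_H(L,Nz)$.

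Finally, \eqref{nocurve} also gives $H^0(S,\II_{Y_v}\otimes L)=0$. Hence $E_v$ has a unique non-zero section up to scalar, and its zero scheme is $Y_v$. The bundle $E_v$ therefore determines $Z_v$, and the morphism is injective.
\end{proof}

\subsection{Conclusion}

Suppose from now on that $\kk$ has characteristic $p>0$. Set $z=p^m$, and let $V$ be the projective variety of Proposition \ref{groups}. Its image by an injective morphism to a moduli space is a complete subvariety of dimension $m$.

\begin{proof}[Proof of Theorem \ref{th2}]
On $\PP^2$, the hypothesis $H^1(S,L^{-1})=0$ always holds. By Proposition \ref{transfer},
\begin{equation}\label{bound}
\delta(4Nz-k^2)\geq m\quad\textrm{whenever } k\geq 1\textrm{ and } N\geq(k+1)(k+2)/2.
\end{equation}
The case $k=1$ is (i).

For (ii), choose $k$ such that $k^2\equiv-D$ modulo $4z$. Adding $2z$ to $k$ preserves this congruence, so we may assume that $1\leq k\leq 2z$. The integer $N=(D+k^2)/(4z)$ satisfies
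$$N\geq\tfrac{15}{4}z^2\geq(2z+1)(z+1)\geq(k+1)(k+2)/2,$$
where the middle inequality holds because $z\geq 2$. We conclude by \eqref{bound}.

Under the hypothesis of (iii), $-D$ is a square modulo every power of $p$. It is also a square modulo $4$, hence modulo $4p^m$ for all $m$. Apply (ii) to $m=\lfloor\frac13\log_p(D/15)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3} (ii)]
Let $L$ now be an arbitrary line bundle, and set $L'=L\otimes H^{2j}$. For $j$ large, $L'\cdot H>0$, and $H^1(S,L'^{-1})=0$ by Serre duality and Serre vanishing. Fix such a $j$. For all large $N$, Proposition \ref{transfer} gives an injective morphism $V\to M_H(L',Nz)$. Twisting by $H^{-j}$ identifies its target with $M_H(L,\,Np^m-jL\cdot H-j^2H^2)$.
\end{proof}

\end{document}
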